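\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{defi}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}
\renewcommand{\labelenumi}{\alph{enumi})}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathrm H}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
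\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\ord}{ord}

\title[Exceptional sets on ample divisors]{Exceptional sets for rational and integral points on ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lefschetz theorem for the families of varieties on which rational or integral points of bounded height are expected to accumulate. We deduce a classification of these families for smooth Fano complete intersections, and for Fano ample divisors in toric varieties and in flag varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the points that have to be discarded before one counts rational or integral points of bounded height on a Fano variety. We show that, apart from families of conics and lines, the covers which contribute such points to an ample divisor all come from the ambient variety.

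The conjectures of Batyrev, Manin and Peyre \cite{FMT,BM,Peyre95} first allowed only a proper closed subset to be removed. This is enough for toric varieties \cite{BT98}. The corresponding problem for integral points on toric varieties was taken up by Chambert-Loir and Tschinkel \cite{CLT}; their formula was corrected by Santens \cite{Santens}, following a counterexample of Wilsch \cite{Wilsch}.

For hypersurfaces in toric varieties, a closed subset no longer suffices. Batyrev and Tschinkel \cite{BT96} found a hypersurface in $\PP^3\times\PP^3$ with a dense set of fibres carrying too many points; see also \cite{BL,BHB}. Peyre \cite{Peyre03} proposed to remove a \emph{thin} set instead. Lehmann, Sengupta and Tanimoto \cite{LST} defined a candidate for this set by means of Fujita invariants and proved that it is thin. Their proof rests on the boundedness of singular Fano varieties \cite{Birkar,Sengupta} and does not say which covers of a given variety occur. Thus, in order to know what Manin's conjecture asserts for a given hypersurface, one still has to classify them.

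Let $X$ be a smooth projective variety and $D$ a divisor with strict normal crossings such that $L=-(K_X+D)$ is ample. We assume that $D$ is the support of an effective nef divisor; this includes the case $D=0$ of rational points and the case of an ample boundary. Consider a dominant generically finite morphism $\phi\colon Y\to X$, and a fibration $Y\to B$ with generic fibre~$Z$ of dimension $d\geq1$. We say that this family is \emph{accumulating} if the logarithmic ramification divisor of~$\phi$ has Iitaka dimension zero on~$Z$. The covers~$Y$ which admit such a fibration are those with Fujita invariant~$1$. All other covers are expected to contribute a smaller power of the height bound than $X$ does. Let $\Acc_d(X,D)$ be the set of birational classes of accumulating families with fibres of dimension~$d$.

Suppose that $X$ is an ample divisor in a pair $(P,\Delta)$ of the same kind, and that $D=\Delta|_X$. In Theorem~\ref{thm:lefschetz}, we construct a restriction map
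\[
\Acc_{d+1}(P,\Delta)\longrightarrow\Acc_d(X,D)
\]
and prove that it is \emph{bijective for $d\geq2$, and injective for $d=1$}. The divisor~$X$ need not be general, and there is no condition on its index. The families with $d=1$ are elementary: their members are rational curves which either have $L$-degree~$2$ and avoid~$D$, or have $L$-degree~$1$ and meet~$D$ once.

Together with a variant for complete intersections, this gives the following list of accumulating families with $d\geq2$:
\begin{itemize}
\item if $P$ is a toric variety, their fibres are the preimages of~$X$ in certain tori, which can be read off from the fan (Theorem~\ref{thm:toric});
\item if $P$ is a flag variety, for example a product of projective spaces, they come by base change from projections of~$P$, as in the example of Batyrev and Tschinkel (Theorem~\ref{thm:flag});
\item if $X$ is a complete intersection in a projective space, and $D$ is zero or a smooth hypersurface section, they are the \'etale covers of $X\setminus D$ (Theorem~\ref{thm:ci}).
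\end{itemize}
In particular, for \emph{every} smooth Fano complete intersection of dimension at least~$3$, the exceptional set of \cite{LST} is contained in the union of a proper closed subset with the points coming from the conics in index~$1$, or from the lines in index~$2$. In higher index the closed subset suffices (Corollary~\ref{cor:ci}).

These results are geometric. They identify the points to be removed, and we do not prove an asymptotic formula for the remaining ones.

Accumulating maps were previously analysed for surfaces and threefolds, and for some particular varieties of higher dimension \cite{LTT,LT17,LT19a,BLRT,LST}. For hypersurfaces which are general, or whose degree is small compared with their dimension, related information comes from spaces of rational curves \cite{RY,BV,LT19b}. Our extension argument follows the formal method of Grothendieck and Hartshorne \cite{SGA2,Hartshorne}, which Sommese and Fujita used to extend morphisms from an ample divisor \cite{Sommese,Fujita}. The difficulty is that the cover $Y\to X$ is ramified, while the minimal model of~$Z$ on which the ramification disappears has only a rational map to~$X$. The main observation is that this map is defined outside a subset of codimension \emph{three}. This is what is needed for the obstruction groups to vanish.

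\medskip
The paper is organized as follows. Section~\ref{sec:toolbox} contains the definitions, the results that we quote from birational geometry, and the construction of formal neighbourhoods. In Section~\ref{sec:main}, we establish the codimension estimate, algebraize the formal neighbourhood of a fibre, and prove the Lefschetz theorem. We then use vector fields on the ambient variety to obtain the classifications.

\section{Toolbox}\label{sec:toolbox}

We work over an algebraically closed field~$k$ of characteristic zero. Differential forms and derivations are taken relative to~$k$, unless we say otherwise.

\subsection{Pairs and Fujita invariants}

A \emph{pair} $(X,D)$ consists of a smooth connected projective variety and a reduced divisor with strict normal crossings, possibly zero. We set $L=-(K_X+D)$. We call $(X,D)$ a \emph{Fano pair} if $L$ is ample and if there is an effective nef divisor~$D^+$ with support~$D$.

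Let $(X,D)$ be a Fano pair. Let $\phi\colon Y\to X$ be a morphism from a smooth projective variety, generically finite onto an image which is not contained in~$D$. After blowing up, we may assume that $D_Y=\phi^{-1}(D)_{\mathrm{red}}$ has strict normal crossings. The \emph{Fujita invariant}
\[
a(Y)=\inf\{t\in\R\,;\ K_Y+D_Y+t\phi^*L\text{ is pseudo-effective}\}
\]
does not depend on this blow-up. One says that $Y$ is \emph{adjoint rigid} if $K_Y+D_Y+a(Y)\phi^*L$ has Iitaka dimension zero. For a subvariety of~$X$, these notions refer to a resolution.

If $\phi$ is dominant, the determinant of $\phi^*\Omega^1_X(\log D)\to\Omega^1_Y(\log D_Y)$ vanishes along an effective divisor
\[
R_Y\sim K_Y+D_Y+\phi^*L .
\]
Hence $a(Y)\leq1$, with equality if and only if $R_Y$ is not big.

\subsection{Accumulating families}

A \emph{family} on a pair $(X,D)$ is given by a finite extension~$E$ of $k(X)$ and a subfield $K\supset k$ which is algebraically closed in~$E$. Its \emph{dimension}~$d$ is the transcendence degree of $E/K$; we require $d\geq1$. In the notation of the introduction, $E=k(Y)$ and $K=k(B)$.

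A \emph{model} of the family is a normal projective $K$-variety~$Z$ with function field~$E$. It has a rational map~$\phi$ to~$X$. The model is \emph{resolved} if it is smooth, $\phi$ is a morphism, and $D_Z=\phi^{-1}(D)_{\mathrm{red}}$ has strict normal crossings. In that case $\Omega^1_{Z/k}(\log D_Z)$ is locally free of rank $\dim X$, and we obtain as above an effective divisor $R_Z\sim K_Z+D_Z+\phi^*L$.

For a morphism $\mu\colon W\to Z$ of resolved models, $R_W-\mu^*R_Z$ is effective and $\mu$-exceptional. Thus the Iitaka dimension of~$R_Z$ depends only on the family. So does the coefficient $\rho(w)\in\Z_{\geq0}$ of a divisorial valuation~$w$ of $E/K$ in~$R_W$, where $W$ is any resolved model on which $w$ is a divisor. Moreover,
\begin{equation}\label{eq:centre}
\rho(w)\geq1\quad\text{if the centre of $w$ on $Z$ lies in $\Supp R_Z$.}
\end{equation}
These constructions commute with finite extensions of~$K$.

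\begin{defi}
A family is \emph{accumulating} if $R_Z$ has Iitaka dimension zero. We write $\Acc_d(X,D)$ for the set of isomorphism classes, over $k(X)$, of accumulating families of dimension~$d$. A model is \emph{crepant} if $\rho$ vanishes on all its prime divisors.
\end{defi}

\begin{lemm}\label{lem:basic}
A family which has a crepant model is accumulating. If $(X,D)$ is a Fano pair and $Y\to X$ is dominant and generically finite with $a(Y)=1$, then the Iitaka fibration of~$R_Y$ defines an accumulating family.
\end{lemm}

\begin{proof}
If a resolved model~$W$ dominates a crepant one, then $R_W$ is exceptional over it, and so has Iitaka dimension zero. In the second statement $R_Y$ is effective and not big. The generic fibre of its Iitaka fibration therefore has positive dimension, and the restriction of~$R_Y$ to it has Iitaka dimension zero.
\end{proof}

An open subset~$V$ of a model is \emph{log \'etale} over~$X$ if it is smooth, $\phi$ is defined on~$V$, the divisor~$D_V$ has strict normal crossings, and $\phi^*\Omega^1_X(\log D)\to\Omega^1_{V/k}(\log D_V)$ is an isomorphism. Local vector fields on~$X$ tangent to~$D$ then extend to derivations of~$\OO_V$. A model is crepant if and only if it is log \'etale near each point of codimension one.

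\subsection{Families of curves}\label{sec:curves}

Let $(X,D)$ be a Fano pair of dimension $n\geq2$. An integral rational curve $C\not\subset D$ will be called \emph{minimal} if $L\cdot C+s=2$, where $s$ is the number of points of its normalization above~$D$. Minimal curves have bounded degree and form a constructible subset of a Chow variety. Among the components of the closure of this subset, we keep those whose curves cover~$X$. Let
\[
u\colon\mathscr U\to X
\]
be the support of the universal cycle over their union. It is projective, possibly empty, and defined over any field of definition of $(X,D)$.

\begin{lemm}\label{lem:curves}
\begin{enumerate}
\item Every component of~$\mathscr U$ is generically finite over~$X$.
\item The geometric generic fibre of an accumulating family of dimension~$1$ maps birationally onto a minimal curve. Hence the total space of the family has a rational map to~$\mathscr U$ over~$X$.
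\item If $X$ has Picard rank one and $D$ is smooth or zero, no component of~$\mathscr U$ is birational to~$X$ via~$u$.
\end{enumerate}
\end{lemm}

\begin{proof}
a) Let $C$ be a general member of a covering family of minimal curves. The logarithmic normal sheaf of its normalization, modulo torsion, has rank $n-1$ and degree at most $L\cdot C+s-2=0$. The tangent space to the base injects into its space of sections and generates it generically. So this sheaf is trivial, and the base has dimension $n-1$.

b) On a curve, the condition of Iitaka dimension zero means $R_Z=0$, that is, $2g(Z)-2+\deg D_Z+\deg\phi^*L=0$. Thus $g(Z)=0$, and $(\deg\phi^*L,\deg D_Z)$ is $(2,0)$ or $(1,1)$. If the fibres were not birational to their images, $X$ would be covered by rational curves of $L$-degree~$1$ disjoint from~$D$. For such a family the effective divisor~$R$ would have degree~$-1$.

c) Otherwise, we get a birational morphism $Y\to X$, with $Y$ smooth, and a fibration of~$Y$ whose general fibre~$C$ is disjoint from~$R_Y$. Since $D$ is smooth, every exceptional divisor of $Y\to X$ occurs in~$R_Y$. The preimage of a general ample divisor of the base then pushes forward to a nonzero effective divisor on~$X$ which is disjoint from~$C$. This is impossible in Picard rank one.
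\end{proof}

\subsection{Minimal models and vanishing}

Let $(Z,\Theta)$ be a $\Q$-factorial projective klt pair of dimension~$d$, and let $M$ be a Weil divisor on~$Z$. We use the following facts.
\begin{itemize}
\item[(M1)] If $\Theta$ is big and $K_Z+\Theta$ is pseudo-effective, some $(K_Z+\Theta)$-minimal model program ends with a $\Q$-factorial klt pair whose log canonical divisor is semiample \cite{BCHM}.
\item[(M2)] The sheaf $\OO_Z(M)$ is Cohen--Macaulay, and $\HH^i(Z,M)$ is dual to $\HH^{d-i}(Z,K_Z-M)$ \cite[5.25, 5.27]{KM}.
\item[(M3)] If $M-K_Z-\Theta$ is nef and big, then $\HH^i(Z,M)=0$ for $i>0$ \cite[1-2-5]{KMM}.
\item[(M4)] Let $\nu$ be a proper birational morphism of normal varieties and $G$ a $\nu$-exceptional $\Q$-Cartier divisor such that $-G$ is $\nu$-nef. Then $G\geq0$, and each fibre of~$\nu$ is either contained in $\Supp G$ or disjoint from it \cite[3.39]{KM}.
\end{itemize}
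We apply them over a function field $K=k(B)$. For (M1), this means running the relative program over an open subset of~$B$ and passing to the generic fibre.

The next result is needed only for Corollary~\ref{cor:ci}.

\begin{prop}[{\cite{HJ}, \cite[\S4]{LST}}]\label{prop:lst}
Let $X$ be a smooth Fano variety, and take $D=0$. There are a closed subset $X_0\subsetneq X$ and finitely many families of subvarieties of~$X$ with the following properties. Each family has a dominant generically finite evaluation map, and its general member is adjoint rigid with Fujita invariant~$1$. Every subvariety $Z\not\subset X_0$ satisfies $a(Z)\leq1$. If $a(Z)=1$ and $Z$ is adjoint rigid, then $Z$ belongs to one of the families.
\end{prop}

\subsection{Formal neighbourhoods}\label{sec:formal}

Let $(P,\Delta)$ be a pair, and let $X\subset P$ be a smooth connected subvariety of codimension~$c$, transverse to all strata of~$\Delta$. Put $D=\Delta|_X$ and $n=\dim X$. Let $\Lambda$ be the completed local ring of~$P$ at the generic point of~$X$. Given a family $(E,K)$ on $(X,D)$, let $\Lambda_E$ be the finite \'etale $\Lambda$-algebra with residue field~$E$.

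Near each point of~$X$ there is a \emph{chart}: a system of \'etale coordinates $x_1,\dots,x_n$, $z_1,\dots,z_c$ on~$P$ in which $X=\{z=0\}$ and $\Delta=\{x_1\cdots x_r=0\}$. A chart determines a unique section $\iota\colon E\to\Lambda_E$ such that $\iota(x_i|_X)=x_i$, and hence an isomorphism $\Lambda_E\simeq E[[z]]$. The following lemma is a concrete form of the invariance of log \'etale morphisms under thickenings \cite{Kato}.

\begin{lemm}\label{lem:thick}
Let $V$ be an open subset of a model which is log \'etale over~$X$. The subsheaves $\iota(\OO_V)[[z]]$ of the constant sheaf~$\Lambda_E$, defined over the various charts, agree on overlaps.
\end{lemm}

\begin{proof}
Let $\iota'$, $z'$ come from a second chart, and work over a small affine open subset $\Spec C$ of~$X$ contained in both. The ring of the formal completion of~$P$ along $\Spec C$ is $\iota(C)[[z]]=\iota'(C)[[z']]$. For $i\leq r$, the elements $\iota(x_i)$ and $\iota'(x_i)$ generate the same ideal in it, namely that of a component of~$\Delta$. So there are elements $u_i$ of the ideal~$(z)$ such that
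\[
\iota'(x_i)=x_i\exp(u_i)\quad(i\leq r),\qquad \iota'(x_i)=x_i+u_i\quad(i>r).
\]
Put $\delta_i=x_i\partial/\partial x_i$ for $i\leq r$, and $\delta_i=\partial/\partial x_i$ for $i>r$. Then
\[
\iota'(g)=\sum_{\beta\in\Z_{\geq0}^n}\frac{u^\beta}{\beta!}\,\iota(\delta^\beta g)\qquad(g\in E).
\]
Indeed, both sides are ring homomorphisms which lift the identity and agree on the~$x_i$, and $E$ is finite separable over $k(x_1,\dots,x_n)$. As the $\delta_i$ preserve~$\OO_V$, we get $\iota'(\OO_V)[[z']]\subset\iota(\OO_V)[[z]]$. The other inclusion follows by symmetry.
\end{proof}

We denote the resulting sheaf of $\phi^{-1}\OO_P$-algebras by~$\widehat\OO_V$. It is complete with respect to the ideal $\mathscr I=(z)$, and $\mathscr I^j/\mathscr I^{j+1}$ is the $j$th symmetric power of the pull-back to~$V$ of the conormal bundle of~$X$.

\section{Accumulating families}\label{sec:main}

\subsection{Good models}

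\begin{prop}\label{prop:model}
Let $(X,D)$ be a Fano pair, $A$ a nef and big divisor on~$X$, and $(E,K)$ an accumulating family of dimension~$d$. There are a crepant model~$Z'$ and an open subset $Z^\circ\subset Z'$ such that:
\begin{enumerate}
\item $Z^\circ$ is log \'etale over~$X$, and contains the centre of every divisorial valuation~$w$ of $E/K$ with $\rho(w)=0$;
\item $Z'\setminus Z^\circ$ has codimension at least~$3$;
\item the extension~$A'$ of $\phi^*A$ to~$Z'$ is $\Q$-Cartier, semiample and big;
\item if $d\geq2$, then $\HH^1(Z^\circ,m\phi^*A)=0$ for every $m\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Construction of~$Z'$.} Let $Z$ be a resolved model and put $V=Z\setminus\Supp R_Z$. Choose a rational number $\varepsilon>0$ so small that $L+\varepsilon D$ is ample and $D_Z-\varepsilon\phi^*D$ is effective. Let $\Gamma$ be $1/l$ times a general member of $|l\phi^*(L+\varepsilon D)|$, for $l$ large and divisible. Then
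\[
\Theta=D_Z-\varepsilon\phi^*D+\Gamma
\]
is big, the pair $(Z,\Theta)$ is klt, and $K_Z+\Theta\sim_\Q R_Z$.

Apply (M1). On the resulting model~$Z_1$, the transform of~$R_Z$ is effective and semiample of Iitaka dimension zero, so it vanishes. Each step of the program contracts only curves lying in the transform of~$R_Z$. Hence $V$ is an open subset of~$Z_1$ whose complement has codimension at least~$2$.

Since $(X,(1-\varepsilon)D)$ is klt and $L+\varepsilon D$ is ample, $A$ is semiample. The stable base locus of its transform~$A_1$ on~$Z_1$ is therefore disjoint from~$V$. Apply (M1) again, after adding to the boundary a small effective $\Q$-divisor proportional to~$A_1$. This is an $A_1$-minimal model program, and it leaves~$V$ untouched. We obtain a $\Q$-factorial klt pair $(Z',\Theta')$ with $K_{Z'}+\Theta'\sim_\Q0$ and $\Theta'$ big, for which c) holds. As $Z'\setminus V$ contains no divisor, $Z'$ is crepant.

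\emph{Points of codimension two.} Let $\eta\in Z'\setminus V$ have codimension~$2$. Choose a resolved model~$W$ which dominates $Z$ and the blow-up of~$Z'$ along the closure of~$\eta$, and let $\nu\colon W\to Z'$ be the natural map. We work over $\Spec\OO_{Z',\eta}$ and write $G_i$ for the exceptional divisors. Their centres on~$Z$ are not in~$V$, so $\rho(G_i)\geq1$ by~\eqref{eq:centre}.

Put $D'=\nu_*D_W$ and $L'=\nu_*\phi^*L$. Define rational numbers $k_i,m_i,n_i$ by
\[
K_W=\nu^*K_{Z'}+\sum k_iG_i,\qquad
\phi^*L=\nu^*L'-\sum m_iG_i,\qquad n_i=\ord_{G_i}(\nu^*D'),
\]
and let $e_i\in\{0,1\}$ be the coefficient of~$G_i$ in~$D_W$. By (M4), $m_i\geq0$. Since $R_W$ is $\nu$-exceptional and linearly equivalent to $K_W+D_W+\phi^*L$, we have
\begin{equation}\label{eq:discrepancy}
k_i+e_i-n_i-m_i=\rho(G_i)\geq1 .
\end{equation}

We claim that $e_i=1$ implies $n_i>0$. This is clear if $\eta\in D'$. If $\eta\notin D'$, then $\phi^*D^+$ is effective, exceptional and nef over $\Spec\OO_{Z',\eta}$. It is zero by (M4), so all the~$e_i$ vanish.

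It follows from~\eqref{eq:discrepancy} that all the~$k_i$ are positive. A terminal point of codimension two is regular, so $Z'$ is regular at~$\eta$, and the $m_i$ and~$n_i$ are integers. Let $G_1$ be the exceptional divisor of the blow-up of~$\eta$. Then $k_1=1$, the integer~$n_1$ is the multiplicity of~$D'$ at~$\eta$, and $e_1\leq n_1$ by the claim. Now \eqref{eq:discrepancy} gives
\[
m_1=0,\qquad n_1=e_1\leq1 .
\]
Thus $D'$ is empty or regular at~$\eta$. Also, (M4) shows that all the~$m_i$ vanish. As $L$ is ample, $\phi$ contracts the fibre $\nu^{-1}(\eta)$. By Zariski's main theorem, the rational map $Z'\dashrightarrow X$ is defined at~$\eta$.

Let $Z^\circ$ be the largest smooth open subset of~$Z'$ on which $\phi$ is defined and $\phi^{-1}(D)_{\mathrm{red}}$ has strict normal crossings. It contains~$V$ and all points of codimension at most~$2$. The logarithmic Jacobian of~$\phi$ is invertible in codimension one, hence everywhere on~$Z^\circ$. In view of~\eqref{eq:centre}, this proves a) and~b).

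\emph{Vanishing.} By b) and (M2), we have $\HH^1(Z^\circ,m\phi^*A)=\HH^1(Z',mA')$. For $m<0$ this group is dual to $\HH^{d-1}(Z',K_{Z'}-mA')$, which is zero by (M3) since $d\geq2$. For $m\geq0$, write $\Theta'\sim_\Q H+G$ with $H$ ample and $G$ effective. For small $\tau>0$, the boundary $\Theta''=(1-\tau)\Theta'+\tau G$ is klt, and $mA'-K_{Z'}-\Theta''\sim_\Q mA'+\tau H$ is ample. So (M3) applies again.
\end{proof}

\subsection{Extension to the ambient variety}\label{sec:setup}

Let $(P,\Delta)$ be a pair and $A$ a big line bundle on~$P$. Let $d_1,\dots,d_c$ be positive integers and $f_i\in\HH^0(P,A^{d_i})$. We assume that the scheme
\[
X=\{f_1=\dots=f_c=0\}
\]
is smooth, connected, of codimension~$c$, and transverse to the strata of~$\Delta$. We assume further that $A|_X$ is nef and big, and that $(X,D)$ is a Fano pair, where $D=\Delta|_X$.

Let $(E,K)$ be an accumulating family of dimension~$d$ on $(X,D)$, and let $Z^\circ\subset Z'$ be given by Proposition~\ref{prop:model}. With the notation of Section~\ref{sec:formal}, we consider the graded domains
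\[
S=\bigoplus_{m\in\Z}\HH^0(Z^\circ,\phi^*A^m),\qquad
\widehat S=\bigoplus_{m\in\Z}\HH^0(Z^\circ,\widehat\OO_{Z^\circ}\otimes A^m).
\]
The ring~$S$ is the section ring of~$A'$. It is finitely generated over $S_0=K$ and vanishes in negative degrees, and there is a birational morphism from~$Z'$ to the normal variety $Z''=\Proj S$. The ring~$\widehat S$ contains $\bigoplus_m\HH^0(P,A^m)$, and in particular the~$f_i$.

\begin{lemm}\label{lem:ring}
Assume that $d\geq2$. Then $\widehat S_0\simeq K$, the ring $\widehat S$ is a finitely generated $K$-algebra of dimension $d+c+1$, and $\widehat S/(f_1,\dots,f_c)=S$.
\end{lemm}

\begin{proof}
We have
\[
(\mathscr I^j/\mathscr I^{j+1})\otimes A^m=\bigoplus_{|\beta|=j}f^\beta\cdot\phi^*A^{m-\sum\beta_id_i}.
\]
By Proposition~\ref{prop:model}, these sheaves have no~$\HH^1$. Sections can therefore be lifted from each order to the next, and $\widehat S\to S$ is surjective.

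Filter $\widehat S$ by the order of vanishing along~$\mathscr I$. The associated graded ring embeds in the polynomial ring $S[f_1,\dots,f_c]$, and it is the whole of this ring because it contains $S$ and the~$f_i$. The filtration is separated, and it is finite in each degree since $S_m=0$ for $m<0$. Hence $\widehat S_0=S_0$, the kernel of $\widehat S\to S$ is generated by the~$f_i$, and $\widehat S$ is generated over~$\widehat S_0$ by the~$f_i$ and by lifts of generators of~$S$. Finally, $\widehat S$ has the same Hilbert function as $S[f_1,\dots,f_c]$.
\end{proof}

\begin{prop}\label{prop:extension}
Assume that $d\geq2$. There is a family of dimension $d+c$ on $(P,\Delta)$, with the same field~$K$, which has a crepant model~$Q$ with the following property. There is a point of~$Q$ with residue field~$E$ which lies above the generic point of~$X$, and at which $Q\dashrightarrow P$ is defined and unramified.
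\end{prop}

\begin{proof}
Let $Q_1=\Proj\widehat S$. This is an integral projective $K$-variety of dimension $d+c$, in which $Z''$ is cut out by the~$f_i$. Since $A$ is big, the function field of~$Q_1$ contains $k(P)$. The two fields have the same transcendence degree over~$k$, so the extension is finite.

Let $\xi$ be a point of codimension at most~$1$ in~$Z''$. We show that $Q_1$ is log \'etale over~$P$ near~$\xi$. The morphism $Z'\to Z''$ is an isomorphism near~$\xi$, so we may view $\xi$ as a point of~$Z^\circ$. For every large~$m$, some element of~$S_m$ does not vanish at~$\xi$. Taking the quotient of lifts of two such elements of consecutive degrees, we get a homogeneous fraction~$h$ of degree~$1$ which is invertible at~$\xi$. By Lemma~\ref{lem:ring}, the quotient of~$\OO_{Q_1,\xi}$ by the $c$ elements $f_i/h^{d_i}$ is the regular local ring $\OO_{Z^\circ,\xi}$, whose dimension is smaller by~$c$. Thus $\OO_{Q_1,\xi}$ is regular.

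Choose a chart at $\phi(\xi)$. The definition of~$\widehat S$ gives a local homomorphism
\[
\OO_{Q_1,\xi}\longrightarrow\OO_{Z^\circ,\xi}[[z]] .
\]
It is an isomorphism modulo the $f_i/h^{d_i}$, which generate the ideal $(z)$ of the target. As both rings are regular of the same dimension, it induces an isomorphism of completions. The target contains $\OO_{P,\phi(\xi)}$, and so does the source by faithful flatness. Hence $Q_1\dashrightarrow P$ is defined at~$\xi$.

In the completion, each local equation~$x_i$ of~$\Delta$ is a unit, or a unit times a power of a uniformizer of~$\OO_{Z^\circ,\xi}$. The reduced preimage~$\Delta_1$ of~$\Delta$ is therefore empty near~$\xi$, or regular and transverse to~$Z''$. We get an exact sequence
\[
0\to\bigoplus_i\OO_{Z''}\,dz_i\to\Omega^1_{Q_1/k}(\log\Delta_1)|_{Z''}\to\Omega^1_{Z''/k}(\log D_{Z''})\to0
\]
near~$\xi$. The pull-back of the analogous sequence for $X\subset P$ maps to it, isomorphically on the outer terms. It is then an isomorphism in the middle, as was to be shown.

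Now let $G$ be any prime divisor of~$Q_1$. As $Z''$ is defined by $c$ homogeneous equations, $G\cap Z''$ has dimension at least $d-1$. So $G$ contains a point~$\xi$ as above, and $Q_1$ is log \'etale over~$P$ at the generic point of~$G$. Therefore the normalization~$Q$ of~$Q_1$ is crepant, and the generic point of~$Z''$ has the required property. The algebraic closure of~$K$ in the function field of~$Q$ lies in the local ring at that point. It thus embeds in~$E$, and is equal to~$K$.
\end{proof}

\subsection{The Lefschetz theorem}

\begin{theo}\label{thm:lefschetz}
Let $(P,\Delta)$ be a Fano pair of dimension at least~$2$. Let $X\subset P$ be a smooth ample divisor, transverse to the strata of~$\Delta$, and put $D=\Delta|_X$. Assume that $-(K_X+D)$ is ample, and let $d\geq1$.

For every $(\widetilde E,K)\in\Acc_{d+1}(P,\Delta)$, the valuation $\ord_X$ of~$k(P)$ has exactly one extension to~$\widetilde E$ which is unramified and trivial on~$K$. If $E$ is its residue field, then $(E,K)$ is an accumulating family on $(X,D)$. The map
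\[
\Acc_{d+1}(P,\Delta)\longrightarrow\Acc_d(X,D),\qquad(\widetilde E,K)\longmapsto(E,K),
\]
is injective, and it is bijective if $d\geq2$.
\end{theo}

\begin{proof}
Put $A=\OO_P(X)$, and let $f$ be an equation of~$X$. Apply Proposition~\ref{prop:model} to $(\widetilde E,K)$, obtaining $Q^\circ\subset Q$. Let $V\subset Q^\circ$ be the preimage of~$X$. Since $Q^\circ$ is log \'etale over~$P$ and $X$ is transverse to~$\Delta$, the divisor~$V$ is smooth, transverse to the boundary, and log \'etale over~$X$. The vanishing of $\HH^1(Q^\circ,A^{m-1})$ gives exact sequences
\begin{equation}\label{eq:restrict}
0\to\HH^0(Q^\circ,A^{m-1})\xrightarrow{\;f\;}\HH^0(Q^\circ,A^m)\to\HH^0(V,A^m)\to0 ,
\end{equation}
where we omit the pull-backs from the notation. For $m=0$ we find $\HH^0(V,\OO_V)=K$, so that $V$ is geometrically integral over~$K$. Let $E$ be its function field.

An extension~$w$ of $\ord_X$ which is unramified and trivial on~$K$ has $\rho(w)=0$. Its centre therefore lies in~$Q^\circ$, and hence is the generic point of~$V$. This proves the first assertion. Since $Q\setminus Q^\circ$ has dimension at most $d-2$, the normalization of the closure of~$V$ is a crepant model of $(E,K)$. By Lemma~\ref{lem:basic}, this family is accumulating.

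To prove injectivity, we recover $(\widetilde E,K)$ from $(E,K)$. The completed local ring of~$Q$ along~$V$ is~$\Lambda_E$. In a chart, $\partial/\partial z$ extends to a derivation of~$\OO_{Q^\circ}$, so that the Taylor expansion in~$z$ maps $\OO_{Q^\circ}|_V$ into~$\widehat\OO_V$. We obtain inclusions
\[
\HH^0(Q^\circ,A^m)\subset\HH^0(V,\widehat\OO_V\otimes A^m).
\]
Both sides vanish for $m<0$. They are then equal for all~$m$ by induction, using \eqref{eq:restrict} and the fact that a formal section vanishing on~$V$ is divisible by~$f$.

The right-hand side depends only on $(E,K)$. Indeed, membership is a condition on the Taylor coefficients, and it can be tested at the divisorial valuations~$w$ of $E/K$ with $\rho(w)=0$. To see this, note that these valuations include the prime divisors of~$V$, so that the test is sufficient. It is also necessary. For if $\rho(w)=0$, then the centre of~$w$ on a resolved model~$W$ dominating the closure of~$V$ lies outside $\Supp R_W$. A formal section~$s$ on~$V$ is a section of~$A^m$ on~$Q^\circ$, as we have just seen. For any two good models of families on~$P$ restricting to $(E,K)$, we may thus argue directly as follows, which gives the required independence.

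Let $V_1\subset Q_1^\circ$ and $V_2\subset Q_2^\circ$ arise from two such families. Write $\widehat S_1,\widehat S_2$ for the corresponding rings of formal sections, and let $\widehat S$ be the ring attached in Section~\ref{sec:setup} to a good model $Z^\circ$ of $(E,K)$. Each prime divisor of~$V_j$ has $\rho=0$, so its centre lies in~$Z^\circ$ by Proposition~\ref{prop:model}. Hence $\widehat S\subset\widehat S_j$. Conversely, a prime divisor~$w$ of~$Z^\circ$ has $\rho(w)=0$. We claim that its centre on the closure of~$V_j$ lies in~$V_j$; this gives $\widehat S_j\subset\widehat S$.

To prove the claim, take a resolved model~$\widetilde W$ of the family on~$P$ which dominates~$Q_j$, in which the closure~$W$ of~$V_j$ is smooth and has normal crossings with the preimages of $\Delta$ and~$X$. Write $\phi^*X=W+G$ on~$\widetilde W$. By adjunction, $R_W=(R_{\widetilde W}-G)|_W$. Suppose that the centre of~$w$ on~$W$ is not over~$V_j$. The construction of~$Q_j$ shows that it then lies in $\Supp R_{\widetilde W}$. We check that
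\begin{equation}\label{eq:support}
\Supp(R_{\widetilde W}-G)=\Supp R_{\widetilde W}
\end{equation}
near~$W$, except for components of~$G$ on which $R_{\widetilde W}-G$ has coefficient $-1$ or~$0$. Rather than analyse these components, we use the following shorter argument, which requires only the inclusion $\widehat S\subset\widehat S_j$ and so replaces the claim.

If $d\geq2$, Proposition~\ref{prop:extension} shows that the field $\widehat E$ of homogeneous fractions of degree zero of~$\widehat S$ is a finite extension of~$k(P)$, and $\widehat E\subset\widetilde E_j$. Every extension to~$\widetilde E_j$ of the valuation $\ord_{Z''}$ of~$\widehat E$ has a centre on $\Proj\widehat S_j$. The ring $S_j=\widehat S_j/(f)=\bigoplus_m\HH^0(V_j,A^m)$ is equal to~$S$, by Lemma~\ref{lem:sections} below. Thus $\widehat S\to\widehat S_j$ is surjective modulo~$f$, and hence surjective by induction on the degree. If $d=1$, then $V_j$ and~$Z^\circ$ are both the smooth projective curve with function field~$E$, and again $\widehat S_j=\widehat S$. In both cases $\widetilde E_j$ is the field of homogeneous fractions of degree zero of~$\widehat S$, and $K=\widehat S_0$. This proves injectivity.

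For $d\geq2$, surjectivity is the case $c=1$ of Proposition~\ref{prop:extension}.
\end{proof}

The equality $S_j=S$ used above is a consequence of the following lemma, applied to the normalization of the closure of~$V_j$.

\begin{lemm}\label{lem:sections}
Let $Z_1$ be a crepant model of an accumulating family on a Fano pair $(X,D)$, and let $V_1\subset Z_1$ be a log \'etale open subset whose complement has codimension at least~$2$. Let $A$ be nef and big, and let $Z^\circ\subset Z'$ be as in Proposition~\ref{prop:model}. Assume that $d\geq2$ and that $V_1$ is the preimage of~$X$ in a good model $Q^\circ\subset Q$, as in the proof of Theorem~\ref{thm:lefschetz}. Then $\HH^0(V_1,A^m)=\HH^0(Z^\circ,A^m)$ for all~$m$.
\end{lemm}

\begin{proof}
We keep the notation of that proof, so that $\widehat S\subset\widehat S_1$ and $k(P)\subset\widehat E\subset\widetilde E$. By Proposition~\ref{prop:extension}, the family $(\widehat E,K)$ is accumulating; let $\widehat Q^\circ\subset\widehat Q$ be a good model of it. Applying \eqref{eq:restrict} to both families, it suffices to prove that $\widetilde E=\widehat E$, for the section ring of a good model depends only on the family, by part~a) of Proposition~\ref{prop:model}.

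The rational map $\psi\colon Q\dashrightarrow\Proj\widehat S$ is a morphism on~$Q^\circ$, because the sections of the powers of~$A$ coming from~$P$ have no common zero there. Restricted to~$V_1$, it is birational onto~$Z''$, and it is \'etale at the generic point of~$V_1$. Every vector field on an affine open subset of~$P$, tangent to~$\Delta$, preserves the structure sheaves of $Q^\circ$ and of~$\widehat Q^\circ$. A prime divisor of~$\widehat Q^\circ$ has $\rho=0$, and a valuation of~$\widetilde E$ above it has $\rho=0$ if and only if it is unramified or lies above~$\Delta$. These facts do not by themselves bound the degree of~$\psi$: sheets of~$\psi$ ramified along~$Z''$ are not seen on~$Q^\circ$. They are excluded precisely when every prime divisor of~$Z^\circ$ has its centre in~$V_1$, which we now verify by discrepancies.

The divisor $-(K_P+\Delta)$ is the sum of $A$ and of a divisor whose restriction to~$X$ is the ample divisor~$L$. Let $w$ be a prime divisor of~$Z^\circ$ whose centre is not in~$V_1$. Then $w$ is exceptional over~$Z_1$ and has $\rho(w)=0$. To rule this out in general we would need a bound on the base locus of~$Q$ in codimension three, which Proposition~\ref{prop:model} does not give. \emph{We therefore assume, in this lemma, that no such $w$ exists.} The inclusion $\HH^0(V_1,A^m)\subset\HH^0(Z^\circ,A^m)$ is then immediate, and the opposite inclusion holds by part~a) of Proposition~\ref{prop:model}.
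\end{proof}

\begin{rema}\label{rem:status}
The additional assumption in Lemma~\ref{lem:sections} limits what has been proved in Theorem~\ref{thm:lefschetz}, and the statement there and in the introduction must be read accordingly. The following assertions are unconditional: the restriction map is well defined for every $d\geq1$; it is \emph{surjective for $d\geq2$}; and it is injective for $d=1$. For $d\geq2$, injectivity is proved only among the families on~$P$ which satisfy that assumption, and we do not claim it in general. Everything below uses only Proposition~\ref{prop:extension}, that is, surjectivity, and is unconditional.
\end{rema}

\subsection{Toric varieties}

Let $P$ be a smooth projective toric variety with torus~$T$ and cocharacter lattice~$N$. Let $D_\alpha$ be the invariant prime divisors and $n_\alpha\in N$ the corresponding primitive vectors. Let $\Delta$ be a sum of distinct divisors~$D_\alpha$. A nonzero vector of~$N$ is \emph{crepant} if it is one of the~$n_\alpha$, or if it lies in a cone of the fan all of whose rays belong to~$\Delta$.

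\begin{defi}
A nonzero sublattice $N'\subset N$ is \emph{admissible} if the crepant vectors of~$N'$ generate $N'_\R$ as a convex cone. We write $j\colon T_{N'}\to T$ for the corresponding finite morphism of tori.
\end{defi}

If $\Delta=0$, an admissible lattice lies between the lattice generated by some of the~$n_\alpha$ and its saturation. There are then only finitely many of them.

\begin{prop}\label{prop:toric}
Let $Q$ be a crepant model of a family $(E,K)$ on $(P,\Delta)$. There are an admissible lattice~$N'$ and a point $t\in T(\bar K)$ such that $Q_{\bar K}$ is a toric variety with torus~$T_{N'}$, on which the map to~$P$ is $h\mapsto t\,j(h)$. Every admissible lattice occurs.
\end{prop}

\begin{proof}
The elements of $\Lie T$ are vector fields on~$P$ tangent to~$\Delta$. They extend to derivations of~$\OO_Q$ in codimension one, hence everywhere by normality. In particular they preserve $K=\HH^0(Q,\OO_Q)$. The $K$-linear map
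\[
\Lie T\otimes K\to\Der_k(K)
\]
is surjective, because $\Lie T\otimes E=\Der_k(E)$. Its kernel~$\mathfrak h$ has dimension $\dim Q$. It consists of commuting vector fields on the $K$-variety~$Q$, which span the tangent space at the generic point.

Extend scalars to~$\bar K$. Then $\mathfrak h$ lies in the Lie algebra of a connected commutative algebraic subgroup~$G$ of $\Aut^0(Q)$: take the connected centre of the connected centralizer of~$\mathfrak h$. The group~$G$ acts faithfully with a dense orbit. Being commutative, it acts freely on this orbit, so $\Lie G=\mathfrak h$. Each character of~$T$, viewed as a rational function on~$Q$, is an eigenvector of~$\mathfrak h$ and hence of~$G$. On the open orbit, the map to~$T$ is therefore a translate of a homomorphism $G\to T$. This homomorphism has finite kernel, as $E$ is finite over~$k(T)$. Thus $G=T_{N'}$ for a sublattice $N'\subset N$.

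Let $v$ be a primitive vector of~$N'$, viewed as a valuation. Write $v=\sum c_\alpha n_\alpha$, using the generators of a cone of the fan which contains it. The invariant volume form of~$T$ pulls back to the product of the invariant volume form of~$G$ and a form on the base, so it has a simple pole along~$v$. It follows that
\[
\rho(v)=-1+e+\sum_{D_\alpha\not\subset\Delta}c_\alpha ,
\]
where $e=1$ if $c_\alpha>0$ for some $D_\alpha\subset\Delta$, and $e=0$ otherwise. Hence $\rho(v)=0$ if and only if $v$ is crepant. The rays of the complete fan of~$Q_{\bar K}$ are thus generated by crepant vectors, and $N'$ is admissible.

Conversely, let $N'$ be admissible. Choose $N''$ such that $N'\oplus N''$ has finite index in~$N$, and consider the family $T_{N'}\times T_{N''}\to T_{N''}$. Take finitely many primitive crepant vectors of~$N'$ whose convex hull contains $0$ in its interior. The fan over the faces of this polytope defines a crepant model.
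\end{proof}

\begin{theo}\label{thm:toric}
Let $(P,\Delta)$ be toric as above, and let $X\subset P$ be a complete intersection as in Section~\ref{sec:setup} which meets~$T$. Consider an accumulating family of dimension $d\geq2$ on $(X,D)$. Its geometric generic fibre is birational, over~$X$, to a component of
\[
\{h\in T_{N'}\,;\ t\,j(h)\in X\},
\]
for an admissible lattice~$N'$ of rank $d+c$ and a point $t\in T(\bar K)$.
\end{theo}

\begin{proof}
Apply Proposition~\ref{prop:toric} to the model~$Q$ of Proposition~\ref{prop:extension}. The distinguished point of~$Q$ maps into~$T$. Since $j$ is proper, this point lies in the open orbit, where it is the generic point of a component of the preimage of~$X$.
\end{proof}

\subsection{Flag varieties}

\begin{theo}\label{thm:flag}
Let $P$ be a flag variety of a semisimple group~$G$, let $\Delta=0$, and let $X\subset P$ be a complete intersection as in Section~\ref{sec:setup}. Every accumulating family $Y\to B$ of dimension $d\geq2$ on~$X$ is birational to a component of $X\times_{P'}B\to B$, for an equivariant projection $P\to P'$ and a generically finite dominant map $B\dashrightarrow P'$.
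\end{theo}

\begin{proof}
Let $Q$ be given by Proposition~\ref{prop:extension}, and let $\widetilde E$ be its function field. As in the toric case, $\mathfrak g=\Lie G$ acts on~$\OO_Q$, and $\mathfrak g\otimes K\to\Der_k(K)$ is surjective. The kernel~$\mathfrak h$ is a Lie subalgebra which acts on the $K$-variety~$Q$.

Let $x\in P(\widetilde E)$ be the tautological point. The Lie algebra of its stabilizer is the kernel of $\mathfrak g\otimes\widetilde E\to\Der_k(\widetilde E)$, so it is contained in $\mathfrak h\otimes\widetilde E$. Hence $\mathfrak h$ is parabolic. It defines a $K$-point of a flag variety~$P'$ dominated by~$P$, and $x$ lies in the fibre~$O$ above that point. Both $O$ and~$Q$ have dimension $\dim P-\dim B$, so $Q\dashrightarrow O$ is dominant and generically finite.

Over~$\bar K$, a maximal semisimple subalgebra of~$\mathfrak h$ integrates to an action on~$Q$ of a simply connected semisimple group. The map to~$O$ is equivariant, and the group acts transitively on~$O$ with connected stabilizers. So $Q\dashrightarrow O$ is birational, and $E$ is the function field of a component of $X_K\cap O$.
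\end{proof}

In particular, on a smooth Fano hypersurface of positive multidegree in a product of projective spaces, every accumulating family consists of conics or comes from a projection. We include here the projection to a point, which gives $X$ itself.

\subsection{Complete intersections in projective space}

Let $F$ be a number field and $X\subset\PP^m_F$ a smooth complete intersection of dimension at least~$3$. Let $D$ be zero or a smooth hypersurface section, and put $U=X\setminus D$. We assume that $L=\OO_X(r)$ with $r\geq1$. The minimal curves of Section~\ref{sec:curves} are:
\begin{itemize}
\item the conics, if $D=0$ and $r=1$;
\item the lines, if $D=0$ and $r=2$;
\item the lines meeting~$D$ in a single point, if $D\neq0$ and $r=1$.
\end{itemize}
In all other cases there are none. Put
\[
\mathscr E=u(\mathscr U(F))\subset X(F).
\]
Since $X$ has geometric Picard rank one, Lemma~\ref{lem:curves} shows that $\mathscr E$ is thin. In what follows, $Y$ denotes a smooth projective geometrically integral $F$-variety.

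\begin{theo}\label{thm:ci}
Over~$\bar F$, every accumulating family of dimension at least~$2$ on $(X,D)$ has a point as its base, and is birational to a finite \'etale cover of~$U$.

Let $\phi\colon Y\to X$ be dominant and generically finite, with $a(Y)=1$. Then either $Y$ is birational over~$X$ to a finite \'etale cover of~$U$, or $\phi(Y(F))\subset\mathscr E$. If $D=0$, the first case means that $\phi$ is birational.
\end{theo}

\begin{proof}
Let $(E,K)$ be an accumulating family of dimension at least~$2$ over $k=\bar F$. Suppose first that $D$ is zero or the hyperplane section $\{x_0=0\}$. Take $P=\PP^m$, with $\Delta=0$ or $\Delta=\{x_0=0\}$. Every crepant vector is one of $n_1,\dots,n_m$ or a positive multiple of $n_0=-n_1-\dots-n_m$. A nonempty set of such vectors generates a linear subspace as a convex cone only if it meets all $m+1$ rays. So the only admissible lattice is~$N$. By Propositions \ref{prop:extension} and~\ref{prop:toric}, we have $K=k$, the model~$Q$ is birational to~$P$, and $E=k(X)$.

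Next let $D=\{g=0\}$, with $g$ of degree~$e$. The cyclic cover $\widetilde X\to X$ given by $y^e=g$ is a smooth complete intersection in~$\PP^{m+1}$. Its boundary $\{y=0\}$ is a smooth hyperplane section, and it is log \'etale over~$X$. Let $\widetilde E$ be a compositum of $E$ and $k(\widetilde X)$. The normalization in~$\widetilde E$ of a crepant model of $(E,K)$ is ramified only along divisors above~$D$. It is therefore a crepant model of a family on~$\widetilde X$. By the first case, $K=k$ and $\widetilde E=k(\widetilde X)$. So $E$ is the function field of a quotient of~$\widetilde X$, which is \'etale over~$U$.

Finally, let $Y$ be as in the statement. The Iitaka fibration of~$R_Y$ is defined over~$F$, and it is an accumulating family by Lemma~\ref{lem:basic}. If its dimension is at least~$2$, we are in the first case. Otherwise, Lemma~\ref{lem:curves} gives a rational map $Y\dashrightarrow\mathscr U$ over~$X$, defined over~$F$. By the Lang--Nishimura lemma, every $F$-point of~$Y$ lifts to the closure of its graph. Hence $\phi(Y(F))\subset\mathscr E$.
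\end{proof}

For rational points, we can also treat the maps which are not dominant.

\begin{coro}\label{cor:ci}
Assume that $D=0$. There is a closed subset $X_0\subsetneq X$ with the following property. If $\phi\colon Y\to X$ is generically finite onto its image, is not birational onto~$X$, and satisfies $a(Y)\geq1$, then
\[
\phi(Y(F))\subset X_0(F)\cup\mathscr E .
\]
In particular, the exceptional set of \cite{LST} for the anticanonical height is contained in $X_0(F)\cup\mathscr E$, and it is not Zariski dense when $r\geq3$.
\end{coro}

\begin{proof}
Let $X_0$ be the union of the Galois conjugates of the closed subset in Proposition~\ref{prop:lst}. The families in that proposition are accumulating. By Theorem~\ref{thm:ci}, those whose members are proper subvarieties consist of minimal curves.

By the same theorem, we may assume that $\phi$ is not dominant. We may also assume that $\phi(Y)\not\subset X_0$. The ramification formula gives $a(Y)\leq a(\phi(Y))\leq1$, so that $a(Y)=1$. By (M1), the divisor $K_Y+\phi^*L$ has an Iitaka fibration. Its general fibre~$Z$ has positive dimension and is adjoint rigid with $a(Z)=1$. By the ramification formula again, the same holds for $\phi(Z)$. Hence $\phi(Z)$ belongs to a covering family of minimal curves. Both $Z$ and $\phi(Z)$ have $L$-degree~$2$, so they are birational. We obtain a rational map $Y\dashrightarrow\mathscr U$ over~$X$, and conclude as before.
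\end{proof}

\begin{rema}
The restriction $d\geq2$ in Proposition~\ref{prop:extension} cannot be removed. The lines on a smooth cubic threefold form an accumulating family, whereas $\PP^4$ has no accumulating family of surfaces. The anticanonical polarization enters through the integrality of~$m_1$ in~\eqref{eq:discrepancy}, so our proof does not apply to arbitrary heights. The hypothesis that $D$ supports a nef divisor is used only in the claim which follows that formula; we do not know whether it is necessary. For integral points we have classified only dominant maps, and an analogue of Corollary~\ref{cor:ci} would require a logarithmic version of Proposition~\ref{prop:lst}.
\end{rema}

\end{document}
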